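\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{star}}

\begin{document}
\title[Unprojections of Stanley--Reisner rings]{Vertex splittings and the classification of unprojections of Stanley--Reisner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm and Papadakis obtained the Stanley--Reisner ring of a stellar subdivision of a Gorenstein* complex by adjoining a variable, taking a Kustin--Miller unprojection, and setting the variable to zero. We determine all pairs of Gorenstein* complexes, and more generally of normal pseudomanifolds, which are related in this way. Every vertex splitting occurs, and the vertex splittings, which include the stellar subdivisions, are exactly the cases that need no auxiliary variable. Without auxiliary variables we also give the classification for arbitrary simplicial complexes.
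\end{abstract}
\maketitle

\section{Introduction}

Many arguments about simplicial complexes proceed by changing one vertex at a time and following the effect on the Stanley--Reisner ring. A basic move is the contraction of an edge $e=\{u,v\}$ of a complex $\Gamma$, which identifies $v$ with $u$ and produces a complex $\Gamma/e$. The edge satisfies the \emph{link condition} if $\rho\cup e\in\Gamma$ whenever $\rho\cap e=\emptyset$ and both $\rho\cup\{u\}$ and $\rho\cup\{v\}$ are faces. If $\Delta\cong\Gamma/e$ for such an edge, we call $\Gamma$ a \emph{vertex splitting} of $\Delta$. This move has been studied in topology \cite{DEGN,Ne} and in connection with Lefschetz properties \cite{Mu}. Stellar subdivisions are vertex splittings \cite[Section~3]{Mu}, but very special ones. For instance, the boundary of the icosahedron is a vertex splitting of a smaller sphere and is not a stellar subdivision of one.

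A comparable move in commutative algebra is Kustin--Miller unprojection \cite{KM,PR}, which adds one generator to a Gorenstein ring. B\"ohm and Papadakis connected the two subjects \cite[Theorem~1.1]{BP}. Fix a field $k$, a Gorenstein* complex $\Delta$, a face $\sigma$ with $d\ge2$ vertices, and a variable $z$ of degree $d-1$. They showed that $z$ is regular on the unprojection $S$ of the ideal $((0:x_\sigma),z)$ of $k[\Delta][z]$, and that $S/(z)$ is the Stanley--Reisner ring of the stellar subdivision of $\Delta$ at $\sigma$. They later allowed variables that are not vertices \cite[Proposition~2]{BPb}, and they found a similar construction, with one or two auxiliary variables, for cyclic polytopes \cite{BPc}. They asked whether other Gorenstein Stanley--Reisner rings are related in this manner \cite[Section~1]{BPc}, and suggested that there should be a non-Gorenstein version \cite[Section~6]{BP}.

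We address both problems by giving necessary and sufficient conditions. The statements require a few definitions, which are completed in Section~\ref{sec:pre}. Let $R$ be a finitely generated positively graded $k$-algebra, let $I\subset R_+$ be a homogeneous ideal containing a nonzerodivisor, and let $\iota\colon I\to R$ be the inclusion. If $\phi\in\Hom_R(I,R)$ is homogeneous of positive degree and $s\mapsto s\phi$ induces an isomorphism
\[
R/I\longrightarrow\Hom_R(I,R)/R\iota,
\]
we call $(I,\phi)$ a \emph{Kustin--Miller pair}, and we call
\[
S=R[y]/(yf-\phi(f):f\in I),\qquad \deg y=\deg\phi,
\]
an \emph{unprojection} of $R$. When $R$ and $S$ are Gorenstein this is exactly the graded notion of \cite{PR}; see Lemma~\ref{lem:unpr}(c).

Let $\Delta$ be a normal pseudomanifold, for example a Gorenstein* complex or a triangulation of a connected closed manifold. Divide its facets into two nonempty sets, generating subcomplexes $B$ and $C$, and put
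\[
\partial B=B\cap C,\qquad \Delta_B=C\cup(v*\partial B),
\]
where $v$ is a new vertex. We call $B$ a \emph{region} if $\partial B$ is a normal pseudomanifold. For $\delta\ge1$, a region $B$ is \emph{$\delta$-admissible} if each facet of $B$ contains a face $a$, possibly empty, such that the facets of $B$ containing $a$ have at least $2|a|+\delta+1$ common vertices.

\begin{theorem}\label{thm:main}
Let $\Delta$ and $\Gamma$ be normal pseudomanifolds of positive dimension. Let $z_1,\dots,z_r$, with $r\ge0$, be variables of positive degrees, and if $r\geq 1$ let $\delta$ be the least of these degrees. The following are equivalent.
\begin{enumerate}
\item[(a)] There is an unprojection $S$ of $k[\Delta][z_1,\dots,z_r]$ such that $z_1,\dots,z_r$ is an $S$-regular sequence and $S/(z_1,\dots,z_r)\cong k[\Gamma]$ as $k$-algebras.
\item[(b)] Either $\Gamma$ is a vertex splitting of $\Delta$, or $r\ge1$ and $\Gamma\cong\Delta_B$ for a $\delta$-admissible region $B$ of $\Delta$.
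\end{enumerate}
In particular, $k[\Gamma]$ is an unprojection of $k[\Delta]$ itself if and only if $\Gamma$ is a vertex splitting of $\Delta$.
\end{theorem}

The ideal in (a) is not assumed to be monomial. In the direction from (b) to (a) the pair $(I,\phi)$ is explicit, and for a vertex splitting $I$ is the ideal of the subcomplex $u*\lk_\Gamma(e)$ of $\Delta$. The star of a face with $d$ vertices is $(d-1)$-admissible, with $a=\emptyset$, and in this case our construction gives back \cite[Theorem~1.1]{BP}. The second alternative in (b) is needed even for boundaries of stacked polytopes (Example~\ref{ex:helix}).

For $r=0$ no hypothesis on the complexes is necessary.

\begin{theorem}\label{thm:all}
Let $\Delta$ and $\Gamma$ be arbitrary simplicial complexes. Then $k[\Gamma]$ is isomorphic as a graded algebra to an unprojection of $k[\Delta]$ if and only if $\Delta\cong\Gamma/e$ for an edge $e$ which satisfies the link condition and the following condition.
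\begin{enumerate}
\item[(U)] For each face $\alpha\not\supset e$ of $\st_\Gamma(e)$, the faces of $\Gamma$ which contain $\alpha$ and do not belong to $\st_\Gamma(e)$ form a nonempty connected poset.
\end{enumerate}
\end{theorem}

In the Gorenstein case we can also let the initial ring vary.

\begin{theorem}\label{thm:gor}
Let $\Gamma$ be a Gorenstein* complex of positive dimension.
\begin{enumerate}
\item[(a)] For every edge $e$, the ring $k[\Gamma]$ is an unprojection of a Gorenstein graded subring $R_e$, along an ideal whose quotient is a polynomial ring in one variable over $k[\lk_\Gamma(e)]$.
\item[(b)] Up to graded isomorphism, the standard graded algebras having $k[\Gamma]$ as an unprojection are exactly the rings $k[\Gamma/e]$, where $e$ satisfies the link condition. For these edges $R_e\cong k[\Gamma/e]$.
\end{enumerate}
\end{theorem}

To see the simplest case, take $k[\Delta]=k[x_1,x_2,x_3]/(x_1x_2x_3)$ and $I=(x_2,x_3)$, with $\phi(x_2)=x_1x_2$ and $\phi(x_3)=0$. The unprojection is
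\[
k[x_1,x_2,x_3,y]/((x_1-y)x_2,\ yx_3),
\]
the Stanley--Reisner ring of a quadrilateral in the coordinates $x_1-y,x_2,x_3,y$. Locally this is the unprojection of a node described in \cite[Section~2.2]{PR}.

Section~\ref{sec:pre} collects the lemmas we need. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and the other two theorems in Section~\ref{sec:edge}. Section~\ref{sec:app} gives applications to spheres and manifolds, and Section~\ref{sec:rem} discusses related work and what is left open.

\section{Preliminaries}\label{sec:pre}

For Stanley--Reisner rings and canonical modules we refer to \cite{BH}. All complexes are finite. For a face $\alpha$ of $\Sigma$ we write $x_\alpha=\prod_{i\in\alpha}x_i$ and $\st_\Sigma(\alpha)=\{\beta:\alpha\cup\beta\in\Sigma\}$. The link $\lk_\Sigma(\alpha)$ consists of the faces of the star that are disjoint from $\alpha$. We abbreviate $\alpha\cup\{i\}$ to $\alpha\cup i$. For a facet $F$, let $k[F]=k[x_i:i\in F]$ and let $f\mapsto f|_F$ be the restriction $k[\Sigma]\to k[F]$. The kernels of the restrictions are the minimal primes of the reduced ring $k[\Sigma]$. We use the same notation after adjoining variables. The Hilbert series of a module $M$ is denoted by $H_M$.

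A \emph{ridge} of a pure complex is a face of codimension one, and two facets are \emph{adjacent} if they share a ridge. A pure complex is \emph{normal} if, for every face $\alpha$ including $\emptyset$, the adjacency graph of the facets containing $\alpha$ is connected. It is a \emph{normal pseudomanifold} if moreover every ridge lies in exactly two facets. This property passes to links. Gorenstein* complexes, that is, complexes with Gorenstein Stanley--Reisner ring which are not cones, are normal pseudomanifolds \cite[Chapter~5]{BH}.

If every ridge of a pure complex lies in at least two facets, then
\begin{equation}\label{eq:sep}
\text{each face not containing a vertex $i$ lies in a facet not containing $i$.}
\end{equation}
Indeed, as in \cite[Section~3]{BP}, a facet $F\ni i$ can be replaced by another facet containing $F\setminus i$.

\begin{lemma}\label{lem:region}
Let $\Delta$ be a normal pseudomanifold of dimension $n-1\ge1$, and let $B,C$ be generated by complementary nonempty sets of facets. Then $\partial B$ is pure of dimension $n-2$, and each of its ridges lies in an even number of its facets. If $B$ is a region, then $B$ and $C$ are normal.
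\end{lemma}

\begin{proof}
If $\alpha\in\partial B$, some path of facets containing $\alpha$ leads from $B$ to $C$. It crosses a ridge of $\Delta$ that belongs to $\partial B$, which proves purity. The facets of $\Delta$ around a face of codimension two form a cycle, and this cycle passes between $B$ and $C$ an even number of times.

Let $B$ be a region and $\alpha\in B$. If $\alpha\notin C$, all facets containing $\alpha$ lie in $B$ and there is nothing to prove. Suppose $\alpha\in\partial B$. For a facet $\rho$ of $\partial B$, let $F_\rho$ be the facet of $B$ containing it. Following a path towards $C$, we can join any facet of $B$ containing $\alpha$ to some $F_\rho$ with $\rho\supset\alpha$, through facets of $B$ containing $\alpha$. If $\rho,\rho'\supset\alpha$ are adjacent in $\partial B$, the cycle around $\rho\cap\rho'$ changes sides only at $\rho$ and $\rho'$, so one of its arcs joins $F_\rho$ to $F_{\rho'}$ in $B$. Hence the normality of $\partial B$ implies that of $B$. The same argument applies to $C$.
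\end{proof}

\begin{lemma}\label{lem:end}
Let $D$ be a subcomplex generated by some facets of a complex $\Sigma$, and let $J=\ker(k[\Sigma]\to k[D])$. For $\alpha\in\Sigma$ put $U_\alpha=\{\beta\in\Sigma\setminus D:\beta\supset\alpha\}$. Every homomorphism $J\to k[\Sigma]$ is multiplication by an element of $k[\Sigma]$ if and only if every poset $U_\alpha$ is empty or connected.
\end{lemma}

\begin{proof}
Suppose $U_\alpha$ is disconnected. Then $x_\alpha J$ is a direct sum of nonzero monomial ideals, one for each component. Multiplication by $x_\alpha$ followed by projection to one summand has the multidegree of $x_\alpha$, but it is not multiplication by a scalar multiple of $x_\alpha$.

For the converse it suffices to treat a nonzero homomorphism $\psi$ of some multidegree $c$. Since $J$ is an annihilator ideal, $\psi(J)\subset J$. Choose a facet $F\notin D$ on which the image of $\psi$ does not vanish. From $x_F\psi(g)=g\psi(x_F)$ we obtain $\psi(g)|_F=\lambda x^c\,g|_F$ for all $g\in J$, with $\lambda\in k^*$. Iterating $\psi$ shows that $x^{jc}x_F$ is a polynomial for all $j\geq 1$, so $c\ge0$.

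Let $\alpha$ be the support of $c$ and let $\beta\in\Sigma\setminus D$. If $\alpha\cup\beta\notin\Sigma$, then $\psi(x_\beta)=0=x^cx_\beta$. Otherwise $\psi(x_\beta)=\lambda_\beta x^cx_\beta$ for a unique $\lambda_\beta\in k$. By linearity $\lambda_\beta=\lambda_{\alpha\cup\beta}$, and comparable elements of $U_\alpha$ have the same scalar. Thus all the scalars agree.
\end{proof}

Geometric statements will refer to points over an algebraic closure of $k$. An \emph{arrangement} of a complex is obtained by assigning linearly independent vectors to its vertices and taking the union of the spans of its faces. The zero set $X$ of the Stanley--Reisner ideal is an example. We write $X_\alpha$ and $X_D$ for the parts corresponding to a face $\alpha$ and to a subcomplex $D$.

\begin{lemma}\label{lem:arr}
Let $\Sigma$ be a normal pseudomanifold, and let $\Sigma'$ be a pure complex of the same dimension in which every ridge lies in at least two facets. If an arrangement of $\Sigma'$ is contained in an arrangement of $\Sigma$, then the two are equal and $\Sigma'\cong\Sigma$.
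\end{lemma}

\begin{proof}
Let $d$ be the dimension of the irreducible components, and call two components neighbours if they meet in dimension $d-1$. A component has exactly $d$ neighbours in the arrangement of $\Sigma$. If it belongs to the arrangement of $\Sigma'$, it has at least $d$ neighbours there. So the components of the smaller arrangement are closed under taking neighbours, and equality follows from the normality of $\Sigma$. By \eqref{eq:sep}, the vertices of either complex correspond to the lines that are intersections of components. Hence the arrangement determines both complexes.
\end{proof}

\begin{lemma}\label{lem:unpr}
Let $S$ be the unprojection of a Kustin--Miller pair $(I,\phi)$ of $R$, and let $q=\deg\phi$.
\begin{enumerate}
\item[(a)] There is an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow I[y](-q)\xrightarrow{\ y\iota-\phi\ }R[y]\longrightarrow S\longrightarrow0.
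\end{equation}
A nonzero polynomial in $R[y]$ that vanishes in $S$ has positive degree in $y$ and leading coefficient in $I$. Consequently $R\subset S$, $\dim S=\dim R$, and
\begin{equation}\label{eq:hilb}
H_S=H_R+\frac{t^q}{1-t^q}H_{R/I}.
\end{equation}
\item[(b)] The map $\Spec S\to\Spec R$ is an isomorphism over the complement of $V(I)$. Each fibre over $V(I)$ is empty or is the whole $y$-line.
\item[(c)] If $R$ and $S$ are Gorenstein, then $I$ has codimension one and $R/I$ is Gorenstein.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $y\iota-\phi$ is $R[y]$-linear and its image is the ideal defining $S$. It raises the degree in $y$ by one and preserves leading coefficients. This gives (a), the dimension being read from \eqref{eq:hilb}.

For $f,f'\in I$ we have $f\phi(f')=f'\phi(f)$. So after inverting $f$ the equations reduce to $y=\phi(f)/f$. At a point of $V(I)$ they do not involve $y$. This gives (b).

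In (c), the depth lemma applied to \eqref{eq:ses} shows that $I$ is a maximal Cohen--Macaulay module. Hence $R/I$ is Cohen--Macaulay of codimension one. Up to a shift, its canonical module is $\operatorname{Ext}^1_R(R/I,R)=\Hom_R(I,R)/R\iota$, which is cyclic.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section $\Delta$ is a normal pseudomanifold of dimension $n-1\ge1$ on the vertices $1,\dots,m$. We put $A=k[\Delta]$ and $R=A[z]$, where $z$ stands for $z_1,\dots,z_r$. Given $B$ and $C$ as in Lemma~\ref{lem:region}, we call the faces in $B\setminus C$ \emph{interior}, and we set
\[
J=\ker(A\to k[B]),\qquad K=\ker(A\to k[C]).
\]
The ideal $K$ is spanned by the monomials with interior support. We have $J\cap K=0$, $K=(0:J)$, and
\begin{equation}\label{eq:cone}
k[\Delta_B]=A[y]/(K,\,yJ).
\end{equation}

\subsection{Construction of the unprojections}

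Let $B$ be a region. We regard $R/JR$ as a subring of $\prod_Fk[F][z]$, where $F$ runs over the facets of $B$. The ideal $KR$ maps injectively to $R/JR$.

\begin{proposition}\label{prop:pair}
Let $\theta=(\theta_F)$, where each $\theta_F$ is a nonzero homogeneous element of degree $-1$ in the fraction field of $k[F][z]$. Assume that $\theta K\subset(R/JR)_+$. Let $I\subset R$ be the preimage of $\theta KR$, and for $f\in I$ let $\phi(f)$ be the unique element of $KR$ with $f\equiv\theta\phi(f)$ modulo $JR$. Then $(I,\phi)$ is a Kustin--Miller pair and $\deg\phi=1$.
\end{proposition}

\begin{proof}
The ideal $I$ has nonzero restriction to every facet $F$: use $x_F$ if $F\in C$, and a lift of $\theta x_F$ if $F\in B$. By prime avoidance it contains a nonzerodivisor. The map $\phi$ has degree $1$, kernel $JR$ and image $KR$.

By Lemma~\ref{lem:region}, $B$ is normal. Since adjacent facets of $B$ share an interior ridge, Lemma~\ref{lem:end} shows that all homomorphisms $K\to A$ are multiplications. The same holds for $J$, and by flat base change for the ideals $KR$ and $JR$ of $R$.

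Let $\psi\in\Hom_R(I,R)$. Its restriction to $JR$ is multiplication by some $h\in R$. Then $\psi-h\iota$ factors through $\phi\colon I\to KR$, so it equals $s\phi$ for some $s\in R$. Thus $\iota$ and $\phi$ generate $\Hom_R(I,R)$.

If $s\in I$, then $s\phi=\phi(s)\iota$. Conversely, suppose $s\phi=h\iota$. Then $hJ=0$, so $h\in KR$. Evaluating at a lift of $\theta x_F$ gives $s|_F=\theta_Fh|_F$ for every facet $F$ of $B$. Hence $s\in I$.
\end{proof}

Call $(a,b)$ a \emph{forcing pair} if $a,b$ are disjoint faces of $B$ and every facet of $B$ containing $a$ also contains $b$. Define $\theta^{a,b}$ by $\theta^{a,b}_F=x_a/x_b$ if $a\subset F$, and $\theta^{a,b}_F=0$ otherwise.

\begin{lemma}\label{lem:forcing}
Let $(a,b)$ be a forcing pair. Every interior face $\gamma$ with $\gamma\cup a\in B$ contains $b$, and $\theta^{a,b}K\subset k[B]$.
\end{lemma}

\begin{proof}
Suppose $i\in b\setminus\gamma$. By \eqref{eq:sep}, some facet contains $\gamma\cup a$ but not $i$. It belongs to $B$ because $\gamma$ is interior, and this contradicts the definition of a forcing pair.

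Now let $\mu$ be a monomial with interior support $\gamma$. If $\gamma\cup a\notin B$, then $\theta^{a,b}\mu=0$. Otherwise $\mu x_a/x_b$ is a monomial. A facet of $B$ contains its support exactly when it contains $\gamma\cup a$, so this monomial equals $\theta^{a,b}\mu$.
\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(a)}]
Adjoining a variable to $R$ adjoins it to the unprojection. So it is enough to treat vertex splittings with $r=0$ and admissible regions with $r=1$.

Suppose first that $\Delta=\Gamma/e$, where $e=\{u,v\}$ satisfies the link condition. Let $C$ consist of the faces of $\Gamma$ not containing $v$, and let
\[
B=\{\rho,\ \rho\cup u\ :\ \rho\cap e=\emptyset,\ \rho\cup v\in\Gamma\}.
\]
By \eqref{eq:sep}, both are pure of the same dimension as $\Gamma$. We have $\Delta=B\cup C$, and the link condition gives $B\cap C=\lk_\Gamma(v)$. Hence $B$ is a region and $\Gamma=\Delta_B$.

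The pair $(\emptyset,\{u\})$ is forcing. So every interior face contains $u$, and it has at least two vertices because $u\in\partial B$. Proposition~\ref{prop:pair} therefore applies to $\theta=1/x_u$. In $k[x_1,\dots,x_m,y]$, let $I_\Delta\subset I_B$ be the ideals generated by the nonfaces of $\Delta$ and $B$ in $\{1,\dots,m\}$, and let $K'$ be generated by the $x_{\gamma\setminus u}$ with $\gamma$ interior. The unprojection is defined by
\[
I_\Delta+yI_B+(x_u-y)K'.
\]
Since $B$ is a cone with apex $u$, the minimal generators of $I_B$ do not involve $x_u$. The substitution $x_u\mapsto x_u+y$ thus preserves $yI_B$ and changes each monomial of $I_\Delta$ by an element of $yI_B$. It carries the displayed ideal to $I_\Delta+yI_B+x_uK'$, which defines $k[\Gamma]$ by \eqref{eq:cone}.

Suppose next that $B$ is $\delta$-admissible and that $z$ is one variable of degree $\delta$. There is a set $\mathcal P$ of forcing pairs $(a,b)$ with $|b|=|a|+\delta+1$ such that each facet of $B$ contains $a$ for some $(a,b)\in\mathcal P$. Put
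\[
\theta=z\sum_{(a,b)\in\mathcal P}\theta^{a,b}.
\]
Each $\theta_F$ is a nonempty sum of distinct Laurent monomials of degree $-1$, so it is nonzero. By Lemma~\ref{lem:forcing}, $\theta K\subset z\,k[B]$. Let $S$ be the unprojection given by Proposition~\ref{prop:pair}. Modulo $z$, its equations generate the ideal $(K,yJ)$, so $S/(z)=k[\Delta_B]$. Finally, $(1-t^\delta)H_{R/I}=H_{k[B]}-t^{-1}H_K$, and \eqref{eq:hilb} gives
\[
(1-t^\delta)H_S=H_A+\frac{tH_{k[B]}-H_K}{1-t}
=H_{k[C]}+\frac{t}{1-t}H_{k[\partial B]}=H_{S/(z)}.
\]
Therefore $z$ is $S$-regular.
\end{proof}

For $B=\st_\Delta(\sigma)$ and $\mathcal P=\{(\emptyset,\sigma)\}$ we get $I=((0:x_\sigma),z)$ and $\phi(z)=x_\sigma$, which is the pair of \cite{BP}.

\subsection{The converse}\label{subs:converse}

Assume (a), with Kustin--Miller pair $(I,\phi)$ and $q=\deg\phi$. A bar denotes reduction modulo $(z)$. We identify $\bar S$ with $k[\Gamma]$ and write $\xi_i$ for the variable of the vertex $i$ of $\Gamma$. By Lemma~\ref{lem:unpr}(a), $\dim\bar S=n$, so $\dim\Gamma=\dim\Delta$.

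\smallskip\noindent\emph{Step 1: reduction to a linear projection.}
We claim that each $\xi_i$ is homogeneous in $\bar S$. By \eqref{eq:sep}, the ideal $(\xi_i)$ is an intersection of minimal primes, so it is homogeneous. Being principal, it has a homogeneous generator $w\xi_i$, where $w$ is a unit in $k[\Gamma]/(0:\xi_i)$. This is a Stanley--Reisner ring, so its units are constants, and the claim follows.

The equations of $\bar S$ lie in $(x_1,\dots,x_m,y)^2$. Hence $x_1,\dots,x_m,y$ and the $\xi_i$ are two minimal systems of homogeneous generators. If $q=1$, they differ by a linear change of coordinates. If $q>1$, one of the $\xi_i$ is $\lambda y+h$ with $\lambda\in k^*$ and $h\in A_q$, and the others form a basis of $A_1$. We then replace $y$ by $\lambda y+h$ and $\phi$ by $\lambda\phi+h\iota$, so that again the change is linear.

Let $X$ and $Y$ be the arrangements of $\Delta$ and $\Gamma$. Forgetting $y$ gives a linear projection $\pi$ with $\pi(Y)\subset X$. Its kernel is the $y$-axis, which lies in $Y$. Let $p$ span the kernel, and let $\tau\in\Gamma$ be the support of $p$ in the coordinates $\xi_i$. By Lemma~\ref{lem:unpr}(b), a fibre of $Y\to X$ that contains two points is a line. This has two consequences.

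First, if $\tau=\tau_1\sqcup\tau_2$ and $\rho\cap\tau=\emptyset$, then
\begin{equation}\label{eq:link}
\rho\cup\tau_1\in\Gamma\ \text{ and }\ \rho\cup\tau_2\in\Gamma\quad\Longrightarrow\quad\rho\cup\tau\in\Gamma.
\end{equation}
To see this, write $p=p_1+p_2$ with $p_j$ supported on $\tau_j$, and take a vector $w$ with support $\rho$. The points $w+p_1$ and $w-p_2$ of $Y$ lie in one fibre, and a general point of the line through them has support $\rho\cup\tau$.

Second, for a facet $G\not\supset\tau$ of $\Gamma$ the map $\pi$ is injective on $Y_G$, so $\pi(Y_G)$ is a component of $X$. Different facets give different components. Otherwise the general fibre over some component would be a line, and $\dim Y$ would exceed $n$.

\smallskip\noindent\emph{Step 2: the case $|\tau|\ge2$.}
Let $H\supset\tau$ be a facet. For $i\in\tau$ let $G_i$ be the other facet containing $H\setminus i$. The $|\tau|$ distinct components $\pi(Y_{G_i})$ all contain the $(n-1)$-dimensional space $\pi(Y_H)=\pi(Y_{H\setminus i})$. Such a space lies in at most two components of $X$. So $\tau$ is an edge $\{u,v\}$, and by \eqref{eq:link} it satisfies the link condition.

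After rescaling $\xi_v$, the projection is given by $\xi_u+\xi_v$ and the remaining $\xi_i$. Thus $\pi(Y)$ is an arrangement of $\Gamma/\tau$, with components $\pi(Y_G)$ for $G\not\supset\tau$. Consider a ridge of such a facet $G$, and the other facet $G'$ containing it. If $G'\not\supset\tau$, the image of the ridge lies in the two components given by $G$ and $G'$. If $G'\supset\tau$, it lies in the two components given by $G_u$ and $G_v$ for $H=G'$. So each ridge of $\Gamma/\tau$ lies in at least two facets, and $\Gamma/\tau\cong\Delta$ by Lemma~\ref{lem:arr}. Hence $\Gamma$ is a vertex splitting of $\Delta$.

\smallskip\noindent\emph{Step 3: the region in the case $\tau=\{v\}$.}
Changing $y$ and $\phi$ as in Step 1, we may assume $y=\xi_v$. By \eqref{eq:sep}, $\pi(Y)$ is a union of components of $X$, say $\pi(Y)=X_C$. Then
\[
Y=(X_C\times\{0\})\cup(Z\times\mathbb A^1),
\]
where $Z$ is an arrangement of $\lk_\Gamma(v)$. If $C=\Delta$, Lemma~\ref{lem:arr} would give $Y=X\times\{0\}$, which is false. So the facets outside $C$ generate a nonempty subcomplex $B$.

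The fibres over $X\setminus X_C$ are empty. By Lemma~\ref{lem:unpr}(b), $\bar I$ vanishes on this set, and therefore on its closure $X_B$. The fibres over $X_{\partial B}=X_B\cap X_C$ are nonempty, so by the same lemma they are lines. This means that $X_{\partial B}\subset Z$. Lemmas~\ref{lem:region} and~\ref{lem:arr} now give $X_{\partial B}=Z$ and $\partial B\cong\lk_\Gamma(v)$. Thus $B$ is a region, $Y$ is the arrangement of $\Delta_B$ in the coordinates $x_1,\dots,x_m,y$, and $\Gamma\cong\Delta_B$ by Lemma~\ref{lem:arr}.

Since $\bar S$ is reduced, it is the quotient \eqref{eq:cone} of $A[y]$. Setting $y=0$, and recalling that $\bar I$ vanishes on $X_B$, we find
\begin{equation}\label{eq:bars}
\overline{\phi(I)}=K,\qquad \bar I\subset J.
\end{equation}

\smallskip\noindent\emph{Step 4: admissibility.}
We expand the rational function $1/y$ in powers of $z$. Let $F$ be a facet of $B$. Since $I$ contains a nonzerodivisor and $f\phi(f')=f'\phi(f)$, there are coprime homogeneous polynomials $f_F\ne0$ and $g_F$ in $k[F][z]$ with
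\begin{equation}\label{eq:ratio}
f_F\cdot\phi(f)|_F=g_F\cdot f|_F\qquad\text{for all }f\in I.
\end{equation}
For each interior face $\gamma$, use \eqref{eq:bars} to choose $h_\gamma\in I$ with $\overline{\phi(h_\gamma)}=x_\gamma$. Taking $f=h_F$ in \eqref{eq:ratio} shows that $g_F$ divides $\phi(h_F)|_F$. Hence $\bar g_F$ divides $x_F$, and
\[
\eta_F=f_F/g_F\in k[F][x_F^{-1}][[z]]
\]
is a nonzero series, homogeneous of degree $-q$. For every interior face $\gamma\subset F$ it is the restriction of
\[
h_\gamma/\phi(h_\gamma)\in A[x_\gamma^{-1}][[z]].
\]
Since $\bar I\subset J$, the series $\eta_F$ vanishes at $z=0$. In particular $r\ge1$.

The part of $\eta_F$ of lowest degree in $z$ is a polynomial divided by $\bar g_F$. So $\eta_F$ has a term $x^cz^j$ with $j\ne0$ and all $c_i\ge-1$. Put $a=\{i:c_i>0\}$ and $b=\{i:c_i=-1\}$, both subsets of $F$. Comparing degrees gives
\[
|b|=\sum_{i\in a}c_i+\deg z^j+q\ \ge\ |a|+\delta+1.
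\]

It remains to show that $(a,b)$ is forcing. Suppose that $x^cz^j$ occurs in $\eta_{F'}$, and let $F''$ be a facet of $B$ adjacent to $F'$ along a ridge $\gamma\supset a$. This ridge is interior, so $x^cz^j$ occurs in $h_\gamma/\phi(h_\gamma)$. Only variables of $\gamma$ have negative exponents there, whence $b\subset\gamma$. The support of $c$ is then contained in $F''$, and $x^cz^j$ occurs in $\eta_{F''}$. As $B$ is normal, $x^cz^j$ occurs in $\eta_{F'}$ for all facets $F'\supset a$ of $B$. All these facets therefore contain $a\cup b$. So $B$ is $\delta$-admissible, and Theorem~\ref{thm:main} is proved.\qed

\section{Proofs of Theorems \ref{thm:all} and \ref{thm:gor}}\label{sec:edge}

Now let $\Gamma$ be any complex, and let $S=k[\Gamma]$, with its standard grading and variables $x_i$. For a face $\tau$ put $J_\tau=(0:x_\tau)$, so that $S/J_\tau=k[\st_\Gamma(\tau)]$. For an edge $e=\{u,v\}$, let $T=k[\lk_\Gamma(e)][x_u+x_v]$. Then $S/J_e$ is the polynomial ring $T[x_v]$, in which $-x_e$ is monic of degree two. Define $R_e\subset S$ to be the preimage of $T$. Thus $J_e$ is an ideal of both rings, and $R_e/J_e=T$. Let $\phi_e\colon J_e\to R_e$ be multiplication by $x_v$.

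Since $J_e\cap(x_e)=0$, division by $x_e$ in $T[x_v]$ gives
\begin{equation}\label{eq:split}
S=(R_e+R_ex_v)\oplus(x_e)
\end{equation}
and an exact sequence of $R_e$-modules
\begin{equation}\label{eq:cond}
0\longrightarrow R_e\longrightarrow S/(x_e)\longrightarrow T(-1)\longrightarrow0.
\end{equation}
In particular, $R_e$ is finitely generated by the Artin--Tate lemma.

We use the posets $U_\alpha$ of Lemma~\ref{lem:end} with $D=\st_\Gamma(e)$. The ideal $(0:J_e)$ is spanned by the monomials whose support $\alpha$ has $U_\alpha=\emptyset$. Also, $U_\alpha$ is empty if $\alpha\supset e$ and has a least element if $\alpha\notin D$. So by Lemma~\ref{lem:end}, condition (U) is equivalent to
\begin{equation}\label{eq:U}
(0:J_e)=(x_e)\quad\text{and}\quad S\to\Hom_S(J_e,S)\text{ is surjective}.
\end{equation}

\begin{lemma}\label{lem:edge}
For every edge $e$, the map $y\mapsto x_v$ gives an isomorphism $R_e[y]/(yf-\phi_e(f):f\in J_e)\cong S$. If $e$ satisfies the link condition, then $R_e\cong k[\Gamma/e]$. If $e$ satisfies \textup{(U)}, then $(J_e,\phi_e)$ is a Kustin--Miller pair of $R_e$.
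\end{lemma}

\begin{proof}
Since $S/J_e=T[x_v]$, the map $R_e[y]\to S$ is surjective, and any polynomial in its kernel has all coefficients in $J_e$. Modulo the stated relations such a polynomial is congruent to an element of $J_e$, which must be zero.

The subalgebra generated by $x_u+x_v$ and the $x_i$ with $i\notin e$ is $k[\Gamma/e]$. It lies in $R_e$ and surjects onto $T$. Consider a nonzero monomial $\mu x_u^j\in J_e$, where $j>0$ and $\mu$ involves neither $x_u$ nor $x_v$. The link condition gives $\mu x_v=0$, so $\mu x_u^j=\mu(x_u+x_v)^j$. The same holds with $u$ and $v$ exchanged, and no nonzero monomial of $J_e$ involves both variables. Hence the subalgebra contains $J_e$ and equals $R_e$.

Assume \eqref{eq:U}. By \eqref{eq:split}, $J_e$ has zero annihilator in $R_e$, so it contains a nonzerodivisor. Let $\psi\in\Hom_{R_e}(J_e,R_e)$. For $f,g\in J_e$ we have
\[
gx_v\psi(f)=\psi(gx_vf)=g\psi(x_vf).
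\]
Thus $x_v\psi(f)-\psi(x_vf)$ lies in $(x_e)$, and it is zero by \eqref{eq:split}. So $\psi$ is $S$-linear, and by \eqref{eq:U} and \eqref{eq:split} it belongs to $R_e\iota+R_e\phi_e$. Finally, if $s\phi_e=h\iota$ with $s,h\in R_e$, then likewise $sx_v=h$. Reducing modulo $J_e$ gives $s\in J_e$.
\end{proof}

\begin{lemma}\label{lem:point}
Suppose that the graded algebra $S$ is the unprojection of a Kustin--Miller pair $(I,\phi)$ of a standard graded algebra $R$. Then $R\subset S$ is generated by the linear forms vanishing at a point $p\neq0$ whose support $\tau$ is a face. Moreover, $\tau$ contains an edge $e$ satisfying \textup{(U)} such that $I=J_\tau=J_e$.
\end{lemma}

\begin{proof}
We have $S/(R_+)=k[y]$, so $\deg y=1$ and $S_1=R_1\oplus ky$. Let $p$ be the point of $\Spec S$ given by $R_1=0$, $y=1$. Changing $y$ and $\phi$ as before, we may take $y=x_i$ for some $i\in\tau$. Then $S/J_\tau$ is a polynomial ring in $y$ over the image of $R$. The relations $yf=\phi(f)$ therefore show that $I$ and $\phi(I)$ lie in $J_\tau\cap R$.

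On the other hand, $x_\tau$ is a polynomial in $y$ over $R$ with leading coefficient in $k^*$. So Lemma~\ref{lem:unpr}(a) gives $J_\tau\cap R\subset I$. Hence $I=J_\tau\cap R$ and $yI\subset I$. Every element of $J_\tau$ is a polynomial in $y$ with coefficients in $J_\tau\cap R$, and so $I=J_\tau$.

It follows that multiplication defines a map $S\to\Hom_R(I,R)$, with kernel $N=(0:J_\tau)$. Its restriction to $R+Ry$ is surjective. The restriction is also injective: if $h+sy$ annihilates $I$, then $s\in I$, so $h+sy$ lies in $R$ and must vanish. Thus $S=(R+Ry)\oplus N$. By Lemma~\ref{lem:unpr}(a), $y^2\notin R+Ry$, so $N_1=0$ and $\dim_kN_2=1$.

As $N$ is a radical monomial ideal, $N_2=kx_e$ for an edge $e$. Since $x_e\notin R+Ry$, neither of its factors lies in $R$. So $e\subset\tau$, and $x_e$ is quadratic in $y$. Division by $x_e$ gives $S=R+Ry+(x_e)$, whence $N=(x_e)$ and $J_\tau=(0:N)=J_e$. Finally, every $S$-linear map $J_e\to S$ has image in $J_e\subset R$, so it is a multiplication. This proves \eqref{eq:U}.
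\end{proof}

In the situation of Lemma~\ref{lem:point}, the implication \eqref{eq:link} holds with the same proof. In particular, if $\tau=e$, then $e$ satisfies the link condition, and rescaling $x_v$ shows that $R\cong k[\Gamma/e]$.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Sufficiency follows from Lemma~\ref{lem:edge}. For necessity, apply Lemma~\ref{lem:point} with $R=k[\Delta]$, choosing the identification of the unprojection with $k[\Gamma]$ so that $|\tau|$ is minimal. It suffices to show that $\tau=e$, because complexes with isomorphic Stanley--Reisner algebras are isomorphic \cite{BG}. Write $e=\{u,v\}$ and suppose that $\tau'=\tau\setminus e$ is nonempty. Since $J_\tau=J_e$, every facet containing $e$ contains $\tau$.

There is a facet $G_0$ with $G_0\cap\tau=\tau'$. If not, every $\beta\in U_{\tau'}$ satisfies $\beta\cup u\in\Gamma$ or $\beta\cup v\in\Gamma$. By \eqref{eq:link} it cannot satisfy both, so comparable faces satisfy the same alternative. Both alternatives occur, since $U_{\tau'\cup u}$ and $U_{\tau'\cup v}$ are nonempty. Then $U_{\tau'}$ is disconnected, contrary to (U).

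Let $\gamma_u$ be the intersection of the facets containing $u$ but not $v$, and define $\gamma_v$ symmetrically. Such facets exist by (U). If some $l\in\tau'$ belonged to $\gamma_u$, then every facet containing $u$ would contain $l$. The substitutions $x_l\mapsto x_l+\lambda x_u$ would then be automorphisms of $S$, and one of them would remove $l$ from the support of $p$. By minimality, $\gamma_u\cap\tau=\{u\}$, and similarly $\gamma_v\cap\tau=\{v\}$.

Let $\pi\colon Y\to X$ be the projection of arrangements, as in Subsection~\ref{subs:converse}. For a facet $G\not\supset e$ we have $x_G\in I$, so $\pi(Y_G)$ is a component of $X$ by Lemma~\ref{lem:unpr}(b). Moreover, $\pi$ is injective on each hyperplane $x_i=0$ with $i\in\tau$. Therefore
\[
V_u=\pi(Y_{\gamma_u}),\qquad V_v=\pi(Y_{\gamma_v}),\qquad V_0=\pi(Y_{G_0})
\]
are intersections of components of $X$. They are thus coordinate subspaces for $\Delta$, and so
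\[
V_u\cap(V_v+V_0)=(V_u\cap V_v)+(V_u\cap V_0).
\]
The left side contains the image of the $u$-axis, because $\pi(p)=0$. Neither $\gamma_u\cup\gamma_v$ nor $\gamma_u\cup G_0$ contains $\tau$, so the right side equals $\pi(Y_{\gamma_u\cap\gamma_v})+\pi(Y_{\gamma_u\cap G_0})$. This lies in $\pi(Y_{\gamma_u\setminus u})$, contradicting the injectivity of $\pi$ on $Y_{\gamma_u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gor}]
By \eqref{eq:sep} we have $(0:J_\tau)=(x_\tau)$ for every face $\tau$; compare \cite[Proposition~3.1]{BP}. So $\tau=e$ in Lemma~\ref{lem:point}, and (b) follows from (a) and Lemma~\ref{lem:edge}.

For (a), write $R=R_e$, $J=J_e$ and $n=\dim S$. Since $\Gamma$ and $\lk_\Gamma(e)$ are Gorenstein*, we have $\omega_S\cong S$, and $T$ is Gorenstein of dimension $n-1$ with $\omega_T\cong T(-1)$. The $S$-module $S/J$ is maximal Cohen--Macaulay, and hence so is $J$. Dualizing $0\to J\to S\to S/J\to0$ shows that $S/(x_e)\cong\Hom_S(J,S)$ is Cohen--Macaulay of dimension $n$, with canonical module $J$.

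By \eqref{eq:cond} and the depth lemma, $R$ is Cohen--Macaulay of dimension $n$. So $J$ has codimension one in $R$ and contains a nonzerodivisor. The dual of \eqref{eq:cond} is
\[
0\longrightarrow J\longrightarrow\omega_R\longrightarrow T\longrightarrow0,
\]
which shows that $\omega_R$ and $R$ have the same Hilbert series.

The presentation in Lemma~\ref{lem:edge} gives an exact sequence \eqref{eq:ses} with $q=1$, by the argument of Lemma~\ref{lem:unpr}(a). Dualizing it over $R[y]$, we obtain
\[
0\longrightarrow\omega_R[y](-1)\longrightarrow\Hom_R(J,\omega_R)[y]\longrightarrow\omega_S\longrightarrow0,
\]
where $w\in\omega_R$ is sent to $y\,w\iota-w\phi_e$. Nonzero elements of the image have positive degree in $y$. So $w\mapsto w\iota$ embeds $\omega_R$ in $\omega_S\cong S$ as a graded $R$-submodule. This submodule is nonzero in degree zero, so it contains $R$. By the equality of Hilbert series it is $R$.

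Thus $R$ is Gorenstein with $\omega_R\cong R$, and $\Hom_R(J,R)/R\iota\cong\omega_T\cong T(-1)$. The class of $\phi_e$ has degree one. It is nonzero, because $x_v\notin R$ and $(0:J)$ contains no nonzero linear form. It is therefore a generator, and $(J,\phi_e)$ is a Kustin--Miller pair with unprojection $S$.
\end{proof}

\section{Applications to spheres and manifolds}\label{sec:app}

\begin{corollary}
Let $\Gamma$ be a Gorenstein* complex of dimension $n-1$ with $m$ vertices. Suppose that $\Gamma$ can be reduced to the boundary of a simplex by successively contracting edges that satisfy the link condition. Then $k[\Gamma]$ is obtained from $k[x_0,\dots,x_n]/(x_0\cdots x_n)$ by $m-n-1$ Kustin--Miller unprojections of Gorenstein rings, with no specialization.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:gor} repeatedly. Each contracted complex is again Gorenstein* of dimension $n-1$, because $\dim R_e=n$ and $\omega_{R_e}\cong R_e$ without a shift.
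\end{proof}

The hypothesis holds for all triangulated $2$-spheres and for Kalai's squeezed spheres \cite[Sections~1 and~5]{Mu}. At each step the complex of Kustin and Miller \cite{KM} builds a graded free resolution of $k[\Gamma]$, not necessarily minimal, from resolutions of $k[\Gamma/e]$ and $k[\lk_\Gamma(e)]$.

\begin{corollary}
Two connected closed combinatorial manifolds of positive dimension are PL homeomorphic if and only if they are joined by a finite sequence of such manifolds in which, for any two consecutive terms, one Stanley--Reisner ring is an unprojection of the other.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the permitted steps are the vertex splittings and their inverses. Contracting an edge that satisfies the link condition preserves the PL type of a closed combinatorial manifold \cite[Theorem~1.4]{Ne}. Conversely, PL homeomorphic complexes are joined by stellar subdivisions and their inverses \cite[Theorem~15:1]{Al}.
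\end{proof}

Auxiliary variables do produce pairs that are not vertex splittings.

\begin{example}\label{ex:helix}
Let $\Delta$ be the boundary of the stacked $6$-ball with facets $\{s,s+1,\dots,s+6\}$ for $1\le s\le M$. List the vertices not divisible by $6$ as $w_1<w_2<\cdots$. Since $w_{j+5}=w_j+6$, each set $F_j=\{w_j,\dots,w_{j+5}\}$ lies in exactly one facet of the ball, and so is a facet of $\Delta$. Take $N\ge70$ and $M$ large, and let $B$ be generated by $F_1,\dots,F_N$.

Then $B$ is a stacked $5$-ball whose boundary has $4N+2$ facets. In particular, it is a region. The only facet of $B$ containing $a=\{w_j,w_{j+5}\}$ is $F_j$, and $|F_j|=2|a|+2$. So $B$ is $1$-admissible, and $k[\Delta_B]=S/(z)$ for an unprojection $S$ of $k[\Delta][z]$ with $\deg z=1$.

The complex $\Delta_B$ has $3N+2>210$ more facets than $\Delta$. If it were a vertex splitting of $\Delta$, the contracted edge would lie in exactly $3N+2$ facets. But each vertex of $\Delta$ lies in at most $7\cdot6=42$ facets of $\Delta$, hence in at most $5\cdot42=210$ facets of $\Delta_B$. Every edge of $\Delta_B$ contains such a vertex. So $k[\Delta_B]$ is not an unprojection of $k[\Delta]$.
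\end{example}

\section{Remarks and open questions}\label{sec:rem}

\begin{remark}
Murai \cite[Section~2]{Mu} showed that the link condition holds exactly when no minimal nonface contains the edge, and he used the substitution $x_u\mapsto x_u+x_v$ to compute an initial ideal. Our treatment of vertex splittings rests on the same change of coordinates, but does not pass to an initial ideal. In this case \eqref{eq:hilb} becomes the known identity $h(\Gamma,t)=h(\Gamma/e,t)+t\,h(\lk_\Gamma(e),t)$ for $h$-polynomials \cite{Ne,Mu}.
\end{remark}

\begin{remark}
When $B$ is a ball, a theorem of Hochster identifies $K$ with the canonical module of $k[B]$ \cite[Section~5.7]{BH}. The ring $R/I$ in Proposition~\ref{prop:pair} is then an instance of the classical construction of a Gorenstein ring as the quotient by a canonical ideal \cite[Proposition~3.3.18]{BH}. The family $S$ is a deformation of $k[\Delta_B]$, and indexing by pairs of faces $(a,b)$ is familiar from the deformation theory of Altmann and Christophersen \cite{AC}.
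\end{remark}

\begin{remark}
We have not treated auxiliary variables for complexes that are not normal pseudomanifolds. Is there a common generalization of Theorems~\ref{thm:main} and~\ref{thm:all}? It would also be useful to know for which vertex splittings the resolution of Kustin and Miller is minimal.
\end{remark}

\end{document}
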